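\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\wt{\widetilde}

\title{Spin Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Wheeler asked whether the spin Hall--Littlewood functions and the spin $q$--Whittaker polynomials are exchanged by an involution, and whether both come from one deformation of the Macdonald polynomials. We construct such a deformation as a formal series in the spin. It satisfies Cauchy and dual Cauchy identities, and it yields complete sets of commuting eigenoperators for both spin families.

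We then prove that no regular deformation with these limits can retain their branching or Pieri rules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The Macdonald polynomials $P_\lambda(q,t)$ \cite{Mac} become Hall--Littlewood polynomials at $q=0$ and $q$--Whittaker polynomials at $t=0$. The higher spin six-vertex model deforms each of these two cases by a parameter $s$. The results are the spin Hall--Littlewood functions \cite{Bor,BP} and the spin $q$--Whittaker polynomials \cite{BW,MP,BK}. Both have Cauchy identities, Pieri rules and interlacing branching rules.

Borodin and Wheeler \cite[Sections 1.1 and 7]{BW} asked for an involution between the two families, and for a ``spin Macdonald'' function containing both. One motivation was to understand the distributional identities between vertex models and Macdonald measures \cite{Bor2,OP}. The polynomials of \cite{GGW} generalize Macdonald polynomials and spin Hall--Littlewood functions, and dualities for related inhomogeneous families are studied in \cite{GWZ,GY}. The questions themselves have stayed open. Mucciconi \cite{Muc} notes that no $t$-deformation of the spin $q$--Whittaker theory is known, and that its known eigenoperators detect only the first and last parts of a partition. Gavrilova and Korotkikh \cite{GK} note the lack of a rigorous framework for the spin duality.

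We show that the answer depends on which properties one wants to keep. The Cauchy identities and the involution survive at general $(q,t)$, while the branching and Pieri rules cannot. Our results are as follows.

\begin{itemize}
\item There are symmetric functions $F_\lambda(q,t,s)$, and dual functions $F^*_\lambda$ proportional to them, such that
\[
\sum_\lambda F_\lambda(x)F^*_\lambda(y)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
\]
Up to normalization, they are the Macdonald polynomials at $s=0$, the stable spin Hall--Littlewood functions at $q=0$, and the spin $q$--Whittaker polynomials at $t=0$. The Macdonald involution sends $F_\lambda(q,t,s)$ to a multiple of $F_{\lambda'}(t,q,s)$. The construction allows four sequences of inhomogeneities.

\item At $t=0$ there are commuting operators with eigenvalues $q^{\lambda_1},q^{\lambda_2},\dots$ on the spin $q$--Whittaker functions. In the sense of formal series, \emph{every} row of a spin $q$--Whittaker measure has the same law as that row of an ordinary $q$--Whittaker measure with shifted specializations. The same holds for columns at $q=0$.

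\item Suppose that an analytic family of symmetric skew functions has an interlacing branching rule and contains the Macdonald polynomials for one pair $q\neq t$ in $(0,1)$. Then its one-variable skew functions of shapes
\[
(2,2)/(2,2),\qquad (2,2,1)/(2,2),\qquad (3,2)/(2,2),\qquad (3,2,1)/(2,2)
\]
are linearly dependent. The spin Hall--Littlewood ones are independent. So \emph{no limit of such a family, however singular, gives the spin Hall--Littlewood functions.}

\item If the limits are taken coefficientwise in $s$, then neither spin family extends to $qt\neq0$ even with a branching or Pieri rule that is only triangular for inclusion of diagrams. The obstruction appears at order $s^2$. This is sharp, since our $F_\lambda$ satisfy both rules modulo $s^2$.
\end{itemize}

The construction attaches to each box $\square$ the projector onto the span of the $P_\lambda$ with $\square\in\lambda$. We conjugate it by a vertex operator that depends on the box. The two spin families turn out to be joint eigenbases of the resulting projectors. For general $(q,t)$ we impose just enough of the eigenvalue equations to determine a basis. Two earlier ideas enter here. Sergeev and Veselov \cite{SV} identified the image of the undeformed projector as an ideal. Mucciconi and Petrov \cite{MP} observed that their two eigenoperators arise from $q$--Whittaker operators by two different conjugations.

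The closest precedents for our non-existence theorems are the classifications of interpolation polynomials by Okounkov \cite{Oko} and Korotkikh \cite{Kor}. Those assume a prescribed form for the interpolation nodes. We assume no form for the nodes or for the branching weights.

The scope of the results is as follows. For $qt\neq0$, the $F_\lambda$ are formal series in $s$ given by a recursion. We claim neither convergence nor a product formula, and they are not the only family with the first property above. The non-existence theorems concern rules indexed by partitions, and do not exclude lattice models with larger state spaces, such as that of \cite{GGW}.

\subsection{Layout of paper}

Section \ref{sec:proj} introduces the box projectors. In Section \ref{sec:def} we define the spin Macdonald functions and prove their Cauchy identities and duality. Section \ref{sec:red} treats the cases $q=0$ and $t=0$. The two non-existence theorems are proved in Sections \ref{sec:branch} and \ref{sec:pieri}; they do not depend on the construction.

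\subsection{Notation}

A \emph{box} is a pair $\square=(i,j)$ of positive integers, and boxes are ordered coordinatewise. We identify a partition with its diagram, so $(i,j)\in\lambda$ means $\lambda_i\geq j$. A prime denotes transposition, $\lambda\triangle\mu$ is the symmetric difference, and $\mu+\e_i$ is $\mu$ with a box added to row $i$. The multiplicity of the part $j$ is $m_j(\lambda)$. We write $\lambda\succ\mu$ if $\lambda\supset\mu$ and $\lambda/\mu$ has at most one box in each column.

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions. A \emph{specialization} $X$ is a choice of values $p_r[X]$. Specializations are added by adding these values, and $[z]$ denotes the specialization $p_r=z^r$. Throughout, $0\leq q,t<1$. Except in Section \ref{sec:branch}, $s$ is a formal variable. The symbol $\doteq$ means equality up to a unit of $\C[[s]]$.

\section{Macdonald polynomials and box projectors}
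\label{sec:proj}

\subsection{Macdonald polynomials}

We use the following facts from \cite[Chapter VI]{Mac}. The functions $P_\lambda$ and their multiples $Q_\lambda$ are dual bases for the scalar product with reproducing kernel
\begin{equation}
\label{kernel}
H(X;Y)=\exp\Big(\sum_{r\geq1}\frac{1-t^r}{1-q^r}\frac{p_r[X]\,p_r[Y]}{r}\Big)=\sum_\lambda P_\lambda[X]Q_\lambda[Y].
\end{equation}
The automorphism $\omega_{q,t}:p_r\mapsto(-1)^{r-1}\frac{1-q^r}{1-t^r}p_r$ has inverse $\omega_{t,q}$. It carries the $(q,t)$ scalar product to the $(t,q)$ one, and $P_\lambda(q,t)$ to $Q_{\lambda'}(t,q)$.

One has $H(\,\cdot\,;[x])P_\mu=\sum_\lambda Q_{\lambda/\mu}(x)P_\lambda$. Both $P_{\lambda/\mu}(x)$ and $Q_{\lambda/\mu}(x)$ are positive multiples of $x^{|\lambda|-|\mu|}$ if $\lambda\succ\mu$, and vanish otherwise.

For $qt\neq0$, put
\begin{equation}
\label{gamma}
\gamma(z)=\frac{(1-z/t)(1-tz/q)}{(1-z)(1-z/q)}
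=1+\frac{(1-t)(t-q)}{qt}\cdot\frac{z}{(1-z)(1-z/q)}.
\end{equation}
The Pieri rule reads $e_rP_\mu=\sum_\lambda E_r(\mu,\lambda)P_\lambda$. The sum is over partitions $\lambda=\mu+\sum_{j\in J}\e_j$ with $|J|=r$, and
\[
E_r(\mu,\lambda)=\prod_{i<j,\ i\notin J,\ j\in J}\gamma(q^{\mu_i-\mu_j}t^{j-i})>0.
\]
Suppose that $i<j$ and that $\mu+\e_i$ and $\mu+\e_j$ are partitions. With $\lambda=\mu+\e_i+\e_j$ and $z=q^{\mu_i-\mu_j}t^{j-i}$, it follows that
\begin{equation}
\label{paths}
\begin{aligned}
E_1(\mu,\mu+\e_i)E_1(\mu+\e_i,\lambda)&=\gamma(qz)E_2(\mu,\lambda),\\
E_1(\mu,\mu+\e_j)E_1(\mu+\e_j,\lambda)&=\gamma(z)E_2(\mu,\lambda).
\end{aligned}
\end{equation}

\subsection{Vertex operators}

Let $\mathcal A$ be the algebra of operators $M=\sum_{k\geq0}s^kM_k$ on $\Lambda[[s]]$ in which $M_k$ changes degrees by at most $k$. It is closed under adjoints. We write $M_{\mu\lambda}=\langle MP_\lambda,Q_\mu\rangle$. The elements with $M_0=1$ form a group $\mathcal G$.

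For a specialization $A$, define the mutually adjoint operators
\[
(\Gamma_+(A)f)[X]=f[X+A],\qquad (\Gamma_-(A)f)[X]=H(X;A)f[X].
\]
They satisfy $\Gamma_+(A)\Gamma_-(B)=H(A;B)\Gamma_-(B)\Gamma_+(A)$. They lie in $\mathcal G$ if $p_r[A]\in s^r\C$ for all $r$.

Fix complex sequences $a,b$, attached to columns, and $\alpha,\beta$, attached to rows. For $\square=(i,j)$, define $A_\square$ by
\begin{equation}
\label{Abox}
p_r[A_\square]=\frac{1-q^r}{1-t^r}\sum_{k<j}(sa_k)^r-\sum_{k<i}(-s\alpha_k)^r.
\end{equation}
Define $B_\square$ in the same way, using $b,\beta$ in place of $a,\alpha$.

\begin{defn}
Let $\pi_\square P_\lambda=\one_{\square\in\lambda}P_\lambda$. The \emph{box projectors} are
\[
\Pi_\square=\D_\square\,\pi_\square\,\D_\square^{-1}\in\mathcal A,
\qquad
\D_\square=\Gamma_-(B_\square)\Gamma_+(-A_\square).
\]
\end{defn}

The adjoint of $\D_\square^{-1}$ is a scalar multiple of $\Gamma_-(A_\square)\Gamma_+(-B_\square)$. Hence
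\begin{equation}
\label{adjoint}
\Pi_\square^*=\Pi_\square\big|_{a\leftrightarrow b,\ \alpha\leftrightarrow\beta}.
\end{equation}

\subsection{The image of a box projector}

For $\square=(i,j)$, define a homomorphism $\varphi_\square$ from $\Lambda[[s]]$ to $\C[x_1,\dots,x_{i-1},y_1,\dots,y_{j-1}][[s]]$ by
\[
\varphi_\square(p_r)=\sum_{k<i}\big(x_k^r-(-s\alpha_k)^r\big)-\frac{1-q^r}{1-t^r}\sum_{k<j}\big(y_k^r-(sa_k)^r\big).
\]

\begin{prop}
\label{prop:image}
The image of $\Pi_\square$ is the ideal $\ker\varphi_\square$. The projectors of two comparable boxes commute.
\end{prop}

\begin{proof}
Let $\varphi^0_\square$ be $\varphi_\square$ with $a=\alpha=0$. The equality $\ker\varphi^0_\square=\operatorname{im}\pi_\square$ is \cite[Theorem 5.6]{SV}. We recall the argument, because we also need it for $qt=0$. We have
\[
\varphi^0_\square(P_\lambda)=\sum_\mu(-1)^{|\mu|}P_{\lambda/\mu}(x_1,\dots,x_{i-1};q,t)\,Q_{\mu'}(y_1,\dots,y_{j-1};t,q).
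\]
A non-zero term requires $\lambda_i\leq\mu_1<j$, so the sum vanishes if $\square\in\lambda$. If $\square\notin\lambda$, its lexicographically leading monomial is $x_1^{\lambda_1}\cdots x_{i-1}^{\lambda_{i-1}}y^{\nu'}$, where $\nu=(\lambda_i,\lambda_{i+1},\dots)$. This monomial determines $\lambda$, so these images are linearly independent.

Now $\varphi_\square(\D_\square f)$ is a unit times $\varphi^0_\square(f)$. Therefore $\ker\varphi_\square=\D_\square(\operatorname{im}\pi_\square)=\operatorname{im}\Pi_\square$.

If $\square\leq\blacksquare$, then $\varphi_\square$ is obtained from $\varphi_\blacksquare$ by setting the extra variables to $x_k=-s\alpha_k$ and $y_k=sa_k$. Thus $\operatorname{im}\Pi_\blacksquare\subset\operatorname{im}\Pi_\square$, that is, $\Pi_\square\Pi_\blacksquare=\Pi_\blacksquare$. By \eqref{adjoint} the same holds for the adjoints, which gives $\Pi_\blacksquare\Pi_\square=\Pi_\blacksquare$.
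\end{proof}

\section{Spin Macdonald functions}
\label{sec:def}

\subsection{Construction}

Fix a totally ordered set $\mathcal C$ of boxes. The main examples are the empty set, the first row and the first column. For $\lambda\neq\mu$, put
\[
\Delta(\lambda,\mu)=
\begin{cases}
(\lambda\triangle\mu)\cap\mathcal C,&\text{if this set is non-empty},\\
\lambda\triangle\mu,&\text{otherwise},
\end{cases}
\qquad
\sigma_\square=\one_{\square\in\mu}-\one_{\square\in\lambda}.
\]

\begin{thm}
\label{thm:exist}
There is a unique $S\in\mathcal G$ with all $S_{\lambda\lambda}=1$ such that
\begin{equation}
\label{defining}
\sum_{\square\in\Delta(\lambda,\mu)}\sigma_\square\,(S^{-1}\Pi_\square S)_{\mu\lambda}=0
\qquad\text{for all }\lambda\neq\mu.
\end{equation}
The entries of each $S_k$ are polynomials in $a,b,\alpha,\beta$. Their coefficients are rational in $q,t$ and regular on $[0,1)^2$. Moreover, $S^{-1}\Pi_\square S=\pi_\square$ for all $\square\in\mathcal C$.
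\end{thm}

\begin{proof}
Equation \eqref{defining} holds at order $s^0$. For $k\geq1$, the coefficient of $s^k$ in $S^{-1}\Pi_\square S$ is $[\pi_\square,S_k]+R_{\square,k}$. Here $R_{\square,k}$ is determined by $S_1,\dots,S_{k-1}$ and changes degrees by at most $k$. Since $[\pi_\square,S_k]_{\mu\lambda}=\sigma_\square(S_k)_{\mu\lambda}$, equation \eqref{defining} becomes
\begin{equation}
\label{recursion}
(S_k)_{\mu\lambda}=-\frac{1}{|\Delta(\lambda,\mu)|}\sum_{\square\in\Delta(\lambda,\mu)}\sigma_\square(R_{\square,k})_{\mu\lambda}.
\end{equation}
This proves existence and uniqueness. Regularity follows because the recursion divides only by positive integers.

For the last claim, suppose inductively that $S^{-1}\Pi_\square S=\pi_\square+s^kZ_\square+O(s^{k+1})$ for all $\square\in\mathcal C$, where $k\geq1$. Idempotence gives $Z_\square=\pi_\square Z_\square+Z_\square\pi_\square$. So $(Z_\square)_{\mu\lambda}=0$ unless $\square\in\lambda\triangle\mu$.

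The commutativity in Proposition \ref{prop:image} gives $[\pi_\square,Z_\blacksquare]=[\pi_\blacksquare,Z_\square]$. Hence $\sigma_\square(Z_\square)_{\mu\lambda}$ has the same value for all $\square\in(\lambda\triangle\mu)\cap\mathcal C$. By \eqref{defining} that value is zero, so every $Z_\square$ vanishes.
\end{proof}

\begin{defn}
The \emph{spin Macdonald functions} and their duals are
\[
F_\lambda=SP_\lambda,\qquad F^*_\lambda=(S^*)^{-1}Q_\lambda.
\]
In $n$ variables we set $F_\lambda(x_1,\dots,x_n)=F_\lambda\big[\sum_{k\leq n}([x_k]-[-s\alpha_k])\big]$.
\end{defn}

At $s=0$ these are $P_\lambda$ and $Q_\lambda$. Setting $x_n=-s\alpha_n$ removes the last variable. If $\mathcal C$ is the first column, then $F_\lambda(x_1,\dots,x_n)=0$ whenever $\lambda$ has more than $n$ parts, by Proposition \ref{prop:image} for the box $(n+1,1)$.

The equations \eqref{defining} are unchanged when $S$ is multiplied on the right by a diagonal element of $\mathcal G$. Consequently,
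\begin{equation}
\label{unique}
\text{if }\wt S\in\mathcal G\text{ satisfies \eqref{defining}, then }\wt SP_\lambda\doteq F_\lambda.
\end{equation}

\subsection{Cauchy identities and the involution}

Let $F^\vee_\lambda$ and $F^{\vee*}_\lambda$ be the functions obtained by the exchanges $q\leftrightarrow t$, $a\leftrightarrow\alpha$, $b\leftrightarrow\beta$ and $\mathcal C\leftrightarrow\mathcal C'$.

\begin{thm}
\label{thm:cauchy}
Put $c_\lambda=\langle P_\lambda,P_\lambda\rangle$. Then
\begin{equation}
\label{duality}
F^*_\lambda\doteq F_\lambda\big|_{a\leftrightarrow b,\ \alpha\leftrightarrow\beta},
\qquad
\omega_{q,t}F_\lambda=c_\lambda F^\vee_{\lambda'}.
\end{equation}
For $X=\sum_i[x_i]$ and $Y=\sum_j[y_j]$, we have
\begin{equation}
\label{cauchy}
\sum_\lambda F_\lambda[X]F^*_\lambda[Y]=H(X;Y),
\qquad
\sum_\lambda c_\lambda^{-1}F_\lambda[X]F^{\vee*}_{\lambda'}[Y]=\prod_{i,j}(1+x_iy_j).
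\end{equation}
\end{thm}

\begin{proof}
The adjoint of $S^{-1}\Pi_\square S$ is $S^*\Pi^*_\square(S^*)^{-1}$. So $(S^*)^{-1}$ satisfies \eqref{defining} for the projectors $\Pi_\square^*$. The first relation in \eqref{duality} now follows from \eqref{adjoint} and \eqref{unique}.

Conjugation by $\omega_{q,t}$ sends $\pi_\square$ to $\pi_{\square'}$. It sends $\Gamma_\pm(A)$ to $\Gamma_\pm(A^\vee)$, where
\[
p_r[A^\vee]=(-1)^{r-1}\frac{1-t^r}{1-q^r}\,p_r[A].
\]
On \eqref{Abox}, this operation exchanges $q\leftrightarrow t$, $a\leftrightarrow\alpha$ and $i\leftrightarrow j$. Thus $\Pi_\square$ is sent to $\Pi^\vee_{\square'}$, and by uniqueness $S$ is sent to $S^\vee$. Since $Q_{\lambda'}(t,q)=c_\lambda P_{\lambda'}(t,q)$, the second relation in \eqref{duality} follows.

The operator $S\otimes(S^*)^{-1}$ fixes the reproducing kernel \eqref{kernel}, which is the first identity in \eqref{cauchy}. Applying $\omega_{q,t}$ in the variables $Y$ gives the second.
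\end{proof}

\subsection{First order in the spin}

\begin{prop}
\label{prop:first}
Modulo $s^2$, the product $fF_\mu$ lies in the span of $\{F_\lambda:\lambda\supset\mu\}$ for every $f\in\Lambda$. Likewise, $\Gamma_+([x])F_\lambda$ lies in the span of $\{F_\mu:\mu\subset\lambda\}$ modulo $s^2$.
\end{prop}

\begin{proof}
Write $\D_\square=1+sL_\square+O(s^2)$. The operator $L_\square$ is a combination of $p_1$ and $\partial/\partial p_1$, so it adds or removes one box. By \eqref{recursion}, $(S_1)_{\mu\lambda}=(L_\square)_{\mu\lambda}$ when $\lambda\triangle\mu=\{\square\}$, and the other entries of $S_1$ vanish. Hence $S^{-1}\Pi_\square S\equiv\pi_\square$ modulo $s^2$ for every box.

By Proposition \ref{prop:image}, the $F_\lambda$ with $\square\in\lambda$ then span an ideal modulo $s^2$. Using this for each $\square\in\mu$ proves the first claim. The second is the adjoint of the first claim for $F^*_\lambda$.
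\end{proof}

\section{Reduction to the spin families}
\label{sec:red}

\subsection{Spin Hall--Littlewood functions}

Let $q=0$, $0<t<1$ and $\alpha=\beta=0$. Put
\[
\phi_m(u)=\frac{u}{1-sb_mu}\prod_{k<m}\frac{u-sa_k}{1-sb_ku}.
\]
For a partition $\lambda$ with $\ell\leq N$ parts, the inhomogeneous stable spin Hall--Littlewood function is
\begin{equation}
\label{sym}
G_\lambda(u_1,\dots,u_N)=\frac{(1-t)^N}{(t;t)_{N-\ell}}\sum_{w\in S_N}w\Big\{\prod_{k<l}\frac{u_k-tu_l}{u_k-u_l}\prod_{k=1}^{\ell}\phi_{\lambda_k}(u_k)\Big\}.
\end{equation}
It is zero if $\ell>N$. These functions are stable under $u_N=0$ and reduce to $Q_\lambda$ at $s=0$. Their duals are
\[
G^*_\lambda=\prod_{j\geq1}\frac{(s^2a_jb_j;t)_{m_j(\lambda)}}{(t;t)_{m_j(\lambda)}}\;G_\lambda\big|_{a\leftrightarrow b},
\]
in the sense that
\begin{equation}
\label{hlcauchy}
\sum_\lambda G_\lambda(u)G^*_\lambda(v)=\prod_{k,l}\frac{1-tu_kv_l}{1-u_kv_l}.
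\end{equation}
These facts are from \cite{BP}; see also \cite[Section 4]{GK}. The parameters of \cite{BP} are given by $s_0=0$, $s_k\xi_k=sb_k$ and $s_k/\xi_k=sa_k$. When all $a_k=b_k=1$, $G_\lambda$ is the function $\wt{\mathsf F}_\lambda$ of \cite{BW}.

In \eqref{sym}, each power of $s$ changes the degree by one. Therefore $G_\lambda=\wt SQ_\lambda$ for some $\wt S\in\mathcal G$, and \eqref{hlcauchy} says that $G^*_\lambda$ is the dual basis.

\begin{thm}
\label{thm:hl}
For every box and every $\lambda$, we have $\Pi_\square G_\lambda=\one_{\square\in\lambda}G_\lambda$. In particular, $F_\lambda\doteq G_\lambda$ for any choice of $\mathcal C$.
\end{thm}

\begin{proof}
We first show that $\varphi_\square(G_\lambda)=0$ when $\square=(i,j)\in\lambda$. The coefficients are polynomial in $a$, so we may take $a$ generic. Set $y_k=sa_kt^{N_k}$ with integers $N_k\geq0$. Then $\varphi_\square$ becomes evaluation at $x_1,\dots,x_{i-1}$ together with the strings
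\[
sa_k,\ tsa_k,\ \dots,\ t^{N_k-1}sa_k,\qquad 1\leq k<j.
\]
The factors $u_k-tu_l$ kill a term of \eqref{sym} unless every string appears in the displayed order.

There are only $i-1$ variables $x_k$, so one of the first $i$ positions holds a member of a string. The earliest such position, say $m\leq i$, holds an initial member $sa_k$. But $\lambda_m\geq j>k$, so $\phi_{\lambda_m}(sa_k)=0$. Hence every term vanishes.

After the substitution $y_k=s\eta_k$, each coefficient in $s$ of $\varphi_\square(G_\lambda)$ is a polynomial which vanishes whenever $\eta_k=a_kt^{N_k}$ for all $k$. These points are Zariski dense, so $\varphi_\square(G_\lambda)=0$.

By Proposition \ref{prop:image}, $\Pi_\square G_\lambda=G_\lambda$ for $\square\in\lambda$. By \eqref{adjoint}, also $\Pi^*_\square G^*_\mu=G^*_\mu$ for $\square\in\mu$. Thus $\langle\Pi_\square G_\lambda,G^*_\mu\rangle=\delta_{\lambda\mu}$ as soon as one of $\lambda,\mu$ contains $\square$. The remaining block of this matrix is an idempotent divisible by $s$, so it is zero. This proves the eigenrelation, and \eqref{unique} gives $F_\lambda\doteq G_\lambda$.
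\end{proof}

\subsection{Spin $q$--Whittaker polynomials}

Now let $t=0$, $0<q<1$ and $a=b=0$. In this subsection $G_\lambda$ and $G_\lambda^*$ have parameters $(q,\alpha,\beta)$ in place of $(t,a,b)$. Up to normalization, the inhomogeneous spin $q$--Whittaker polynomials $\mathbb F_\lambda$ satisfy the dual Cauchy identity \cite{BK}
\begin{equation}
\label{bk}
\sum_\lambda\mathbb F_\lambda(x_1,\dots,x_n)\,G^*_{\lambda'}(u_1,\dots,u_N)=\prod_{k=1}^n\prod_{l=1}^N\frac{1+x_ku_l}{1-s\alpha_ku_l}.
\end{equation}
In the notation of \cite{BK}, $\kappa_k=-x_k$, $s_k\xi_k=s\alpha_k$ and $s_k/\xi_k=s\beta_k$. The case $\alpha_k=\beta_k=1$ is \cite[Section 7.3]{BW}.

\begin{thm}
\label{thm:qw}
For every box and every $\lambda$, we have $\Pi_\square F_\lambda=\one_{\square\in\lambda}F_\lambda$. Moreover,
\[
F_\lambda\doteq\omega_{0,q}G_{\lambda'},\qquad F_\lambda(x_1,\dots,x_n)\doteq\mathbb F_\lambda(x_1,\dots,x_n).
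\]
\end{thm}

\begin{proof}
The first two statements follow by conjugating Theorem \ref{thm:hl} with $\omega_{0,q}$, as in the proof of Theorem \ref{thm:cauchy}. Applying $\omega_{0,q}$ to \eqref{hlcauchy} gives
\[
\sum_\lambda(\omega_{0,q}G_{\lambda'})[X]\,G^*_{\lambda'}(u)=\exp\Big(\sum_{r\geq1}\frac{(-1)^{r-1}}{r}p_r[X]\,p_r(u)\Big).
\]
At $X=\sum_{k\leq n}([x_k]-[-s\alpha_k])$, the right hand side is that of \eqref{bk}. Comparing coefficients of $G^*_{\lambda'}$ finishes the proof.
\end{proof}

\begin{cor}
\label{cor:one}
For $(q,t)\neq(0,0)$, take $\mathcal C=\varnothing$ and
\[
a_k=b_k=\frac{t}{q+t},\qquad \alpha_k=\beta_k=\frac{q}{q+t}.
\]
The resulting functions $F_\lambda(q,t,s)$ are orthogonal, and $\omega_{q,t}F_\lambda(q,t,s)=c_\lambda F_{\lambda'}(t,q,s)$. They equal $P_\lambda$ at $s=0$. Up to normalization, they reduce at $q=0$ and $t=0$ to the functions $\wt{\mathsf F}_\lambda$ and $\mathbb F_\lambda$ of \cite{BW}.
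\end{cor}

\begin{proof}
Combine Theorems \ref{thm:cauchy}, \ref{thm:hl} and \ref{thm:qw}.
\end{proof}

\begin{remark}
The point $q=t=0$ has to be excluded, because the two spin families disagree there. Indeed,
\[
F_{(1)}=P_{(1)}+s\Big(b_1P_{(2)}+\beta_1\frac{1-t^2}{1-qt}P_{(1,1)}\Big)+O(s^2).
\]
\end{remark}

\subsection{Eigenoperators and marginal distributions}

In the setting of Theorem \ref{thm:qw}, $\D_\square$ depends only on the row $i$ of the box. We denote it by $\D_i$.

\begin{cor}
Let $\mathcal Y_i$ act on the $q$--Whittaker functions by $\mathcal Y_iP_\lambda=q^{\lambda_i}P_\lambda$. The operators $\D_i\mathcal Y_i\D_i^{-1}$, for $i\geq1$, commute with each other, and
\[
\D_i\mathcal Y_i\D_i^{-1}F_\lambda=q^{\lambda_i}F_\lambda.
\]
The transposed statement holds for the spin Hall--Littlewood functions.
\end{cor}

\begin{proof}
We have $\mathcal Y_i=1-(1-q)\sum_{j\geq1}q^{j-1}\pi_{(i,j)}$. Now use Theorem \ref{thm:qw}, or Theorem \ref{thm:hl} for the transposed statement.
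\end{proof}

These operators act on $\Lambda[[s]]$, and we do not claim that they are difference operators of finite order. For the first and last parts of $\lambda$, difference operators were found in \cite{BMP,MP,Muc}.

\begin{cor}
In the setting of Theorem \ref{thm:hl} or \ref{thm:qw}, the following identity of formal series holds for every box $\square=(i,j)$:
\[
\sum_{\lambda_i\geq j}\frac{F_\lambda[X]F^*_\lambda[Y]}{H(X;Y)}
=\sum_{\lambda_i\geq j}\frac{P_\lambda[X-A_\square]\,Q_\lambda[Y-B_\square]}{H(X-A_\square;Y-B_\square)}.
\]
For arbitrary $q,t,a,b,\alpha,\beta$, it holds for every $\square\in\mathcal C$.
\end{cor}

\begin{proof}
Write $A=A_\square$ and $B=B_\square$, and apply $\Pi_\square$ to $H(X;Y)$ in the variables $X$. By \eqref{cauchy} and the eigenrelation, the result is $\sum_{\lambda\ni\square}F_\lambda[X]F_\lambda^*[Y]$. On the other hand, $\D_\square^{-1}H(X;Y)=H(A;Y-B)H(X;Y-B)$. So the result also equals
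\[
H(X;B)H(A;Y-B)\sum_{\lambda\ni\square}P_\lambda[X-A]\,Q_\lambda[Y-B].
\]
The prefactor is $H(X;Y)/H(X-A;Y-B)$.
\end{proof}

\section{Non-existence of interlacing branching rules}
\label{sec:branch}

\subsection{Row operators and exchange relation}

A branching rule builds a skew function one variable at a time. Each step is a matrix $T(x)$ indexed by partitions, whose $(\mu,\lambda)$ entry $T_{\lambda/\mu}(x)$ is a one-variable skew function. If $T$ and $\wt T$ are two consecutive steps, symmetry of the two-variable skew functions is the relation
\begin{equation}
\label{exchange}
T(x)\wt T(y)=T(y)\wt T(x).
\end{equation}
In \cite{BW} one has $\wt T=T$. We allow $\wt T\neq T$ so as to include rules in which the parameters shift at each step, as in \cite{BK}.

\subsection{A four-term relation}

\begin{thm}
\label{thm:four}
Let $\Omega$ be a connected complex manifold. Let the entries of $T$ and $\wt T$ be meromorphic functions of $(x,p)\in\C\times\Omega$ which satisfy \eqref{exchange} and vanish unless $\lambda\succ\mu$. Suppose that they are holomorphic near a point $(0,p_0)$, and that at $p=p_0$
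\[
T_{\lambda/\mu}(x)=\wt T_{\lambda/\mu}(x)=Q_{\lambda/\mu}(x;q,t),\qquad 0<q,t<1,\quad q\neq t.
\]
Then, identically in $p$ and $x_1,\dots,x_4$,
\begin{equation}
\label{det}
\det\big[T_{\lambda/(2,2)}(x_i)\big]=0,
\end{equation}
where $1\leq i\leq4$ and $\lambda\in\{(2,2),(2,2,1),(3,2),(3,2,1)\}$.
\end{thm}

\begin{proof}
By analytic continuation, it suffices to work with $p$ near $p_0$ and $(x_1,\dots,x_4)$ near a tuple of small distinct numbers. We regard each matrix entry as the vector in $\C^4$ of its values at $x_1,\dots,x_4$. Then \eqref{exchange} gives
\begin{equation}
\label{wedge}
\sum_\nu T_{\nu/\mu}\wedge\wt T_{\lambda/\nu}=0.
\end{equation}

For $0\leq k,l\leq2$, let $\mu_{kl}$ be the partition with columns $(2+k,2,l)$. Any partition lying between two of these has the same form. Let $d_{kl},u_{kl},v_{kl},w_{kl}$ be the entries of $T$ leading from $\mu_{kl}$ to
\[
\mu_{kl},\qquad\mu_{k+1,l},\qquad\mu_{k,l+1},\qquad\mu_{k+1,l+1},
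\]
respectively. We use tildes for $\wt T$ and omit the index $00$. The claim is that $d\wedge u\wedge v\wedge w=0$.

By interlacing, \eqref{wedge} contains the relations
\begin{gather}
d_{kl}\wedge\tilde d_{kl}=0,\qquad u_{01}\wedge\tilde u_{11}=0,\label{r1}\\
d_{kl}\wedge\tilde u_{kl}+u_{kl}\wedge\tilde d_{k+1,l}=0,\qquad
u\wedge\tilde w_{10}+w\wedge\tilde u_{11}=0,\label{r2}\\
d\wedge\tilde w+u\wedge\tilde v_{10}+v\wedge\tilde u_{01}+w\wedge\tilde d_{11}=0.\label{r3}
\end{gather}
It also contains their mirror images, in which $u$ and $v$ are exchanged together with the two indices.

At $p_0$, vectors of types $d,u,v,w$ are non-zero multiples of $1,x,x,x^2$. So near $p_0$ any two vectors of different degrees are independent. In particular, the two terms in each relation \eqref{r2} define the same plane. Using \eqref{r1}, we obtain
\[
\tilde u_{kl},\,d_{k+1,l}\in\operatorname{span}(d_{kl},u_{kl}),\qquad u_{01}\in\operatorname{span}(u,w),
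\]
and the mirror statements.

Expand $\tilde u_{01}$ in terms of $d_{01}$ and $u_{01}$. Then expand $d_{01}$ in terms of $d,v$, and $u_{01}$ in terms of $u,w$. Doing the same for $\tilde v_{10}$, we find
\[
\tilde u_{01}-\zeta_1u\in\operatorname{span}(d,v,w),\qquad
\tilde v_{10}-\zeta_2v\in\operatorname{span}(d,u,w).
\]
Each expansion uses an independent pair of vectors, so $\zeta_1$ and $\zeta_2$ depend continuously on $p$ and the $x_i$. Taking the exterior product of \eqref{r3} with $d\wedge w$ gives
\[
(\zeta_2-\zeta_1)\,d\wedge u\wedge v\wedge w=0.
\]

At $p_0$ we have $\zeta_1=u_{01}/u$ and $\zeta_2=v_{10}/v$. The single-box entries are then those of $x\frac{1-t}{1-q}E_1$, so \eqref{paths} gives
\[
\zeta_2/\zeta_1=\gamma(z)/\gamma(qz),\qquad z=q^2t^2.
\]
Since $q\neq t$, formula \eqref{gamma} shows that $\gamma(z)=\gamma(qz)$ only for $z=0$ and $z=-1$. Thus $\zeta_1\neq\zeta_2$ near $p_0$, and \eqref{det} follows.
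\end{proof}

\begin{cor}
\label{cor:nogo}
The stable spin Hall--Littlewood functions $\wt{\mathsf F}_{\lambda/\mu}(x)$, with $0<t<1$ and $0<|s|<1$, are not a pointwise limit of members of any family as in Theorem \ref{thm:four}. This remains true if, along the limit, one changes the variable $x$, multiplies all entries by a common function of $x$, and multiplies each entry by its own constant.
\end{cor}

\begin{proof}
All these operations preserve \eqref{det}. By the vertex weights of \cite[Sections 2.1 and 5.3]{BW}, the four functions $(1-sx)^3\,\wt{\mathsf F}_{\lambda/(2,2)}(x)$ are non-zero multiples of
\[
(1-sx)^2(1-st^2x),\qquad x(1-sx)(1-st^2x),\qquad x(1-sx),\qquad x^2.
\]
Inspecting the coefficients of $1$, $x^3$ and $x$ in turn shows that they are linearly independent. So they violate \eqref{det}.
\end{proof}

\section{Non-existence of triangular Pieri rules}
\label{sec:pieri}

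We now drop the interlacing condition and treat each spin family separately. Call a matrix \emph{triangular} if its $(\mu,\lambda)$ entry vanishes unless $\mu\subset\lambda$.

\begin{thm}
\label{thm:local}
Consider triangular matrices $T,\wt T$ over $\C[[s,x]]$ which satisfy \eqref{exchange} and have entries $Q_{\lambda/\mu}(x;q,t)$ at $s=0$, where $0<q,t<1$. No sequence of such pairs has either of the following properties.
\begin{enumerate}
\item The parameter $q$ is fixed, $t\to0$, and for every $\mu$, coefficientwise in $s$ and $x$,
\[
\frac{T_{\mu/\mu}(x)}{T_{\mu/\mu}(0)}\longrightarrow
\frac{\mathbb F_{\mu/\mu}(x)}{\mathbb F_{\mu/\mu}(0)}=\prod_{i\geq1}(-sx;q)_{\mu_i-\mu_{i+1}}.
\]
\item The parameter $t$ is fixed, $q\to0$, and for every $\mu$, coefficientwise in $s$ and $x$,
\[
\frac{T_{\mu/\mu}(x)}{T_{\mu/\mu}(0)}\longrightarrow
\wt{\mathsf F}_{\mu/\mu}(x)=\prod_{j\geq1}\frac{1-st^{m_j(\mu)}x}{1-sx}.
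\]
\end{enumerate}
\end{thm}

Only diagonal entries are assumed to converge, so the normalization of the basis plays no role. The proof occupies the next three subsections.

\subsection{Reduction to two commuting matrices}

The matrices $T(0)$ and $\wt T(0)$ equal $1$ modulo $s$, so they are invertible. By \eqref{exchange}, $\wt T(y)=T(0)^{-1}T(y)\wt T(0)$. Substituting this back shows that the matrices $\widehat T(x)=T(x)T(0)^{-1}$ commute with each other.

In case (1), define commuting triangular matrices by
\[
\log\widehat T(x)=\sum_{r\geq1}\frac{1-t^r}{1-q^r}\frac{x^r}{r}\,\mathbf p_r,\qquad
M_1=\mathbf p_1,\qquad M_2=\tfrac12(\mathbf p_1^2-\mathbf p_2).
\]
At $s=0$, $\mathbf p_r$ is the matrix of multiplication by $p_r$. Hence $M_r\equiv E_r$ modulo $s$.

Let $h(\mu)$ be the coefficient of $s$ in $M_1(\mu,\mu)$, and $g(\mu)$ the coefficient of $s^2$ in $M_2(\mu,\mu)$. For $\mu$ with at most three rows, put $\xi_i=q^{\mu_i-\mu_{i+1}}$ for $i=1,2,3$. Then $\mathbf p_r(\mu,\mu)\to(-s)^r\sum_i(\xi_i^r-1)$, and therefore
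\begin{equation}
\label{limit}
h(\mu)\to3-e_1(\xi),\qquad g(\mu)\to6-3e_1(\xi)+e_2(\xi).
\end{equation}

In case (2), transpose all partitions and exchange the names of $q$ and $t$. The involution turns multiplication by $H(\,\cdot\,;[x])$ into multiplication by $\sum_rx^re_r$. So after a diagonal conjugation we have $\widehat T(x)\equiv\sum_rx^rE_r$ modulo $s$. Let $M_r$ be the coefficient of $x^r$ in $\widehat T(x)$. Expanding $\prod_{i\leq3}(1-s\xi_ix)/(1-sx)$ gives \eqref{limit} again.

It remains to rule out commuting triangular matrices $M_r\equiv E_r$ which satisfy \eqref{limit} as $t\to0$, with $q$ fixed.

\subsection{The equations at order $s^2$}

We grade matrix entries by $|\lambda|-|\mu|$, and regard $h$ and $g$ as diagonal matrices. Let $f$ and $N$ be the parts of degrees $0$ and $1$ in the coefficient of $s$ in $M_2$.

At order $s$ and degree $1$, the equation $[M_1,M_2]=0$ reads $[E_1,f]=0$. So $f$ is scalar. At order $s$ and degree $2$, and at order $s^2$ and degree $1$, it then reads
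\[
[E_1,N]+[h,E_2]=0,\qquad [E_1,g]+[h,N]=0.
\]
Write $N(\mu,\mu+\e_i)=\tau_i(\mu)E_1(\mu,\mu+\e_i)$. Taking matrix entries and using \eqref{paths}, we get
\begin{gather}
\tau_i(\mu+\e_i)=\tau_i(\mu),\qquad
g(\mu+\e_i)-g(\mu)=\tau_i(\mu)\big(h(\mu+\e_i)-h(\mu)\big),\label{line}\\
\begin{split}
h(\mu+\e_1+\e_3)-h(\mu)={}&\gamma(qz)\big(\tau_3(\mu+\e_1)-\tau_1(\mu)\big)\\
&+\gamma(z)\big(\tau_1(\mu+\e_3)-\tau_3(\mu)\big).
\end{split}\label{square}
\end{gather}
Here $z=q^{\mu_1-\mu_3}t^2$, and each equation holds whenever its terms are defined.

Restrict to $\mu=(k,6,l)$ with $k\geq6$ and $0\leq l\leq5$. By \eqref{line}, $U_k=3-\tau_3(\mu)$ depends only on $k$, and $V_l=3-\tau_1(\mu)$ only on $l$.

In the limit \eqref{limit}, the increments of $h$ in the directions $\e_1$ and $\e_3$ are $(1-q)q^{k-6}$ and $(1-q)(q^l-q^{5-l})$. Neither vanishes. So \eqref{line} determines the limits of $\tau_1$ and $\tau_3$, and we find
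\begin{equation}
\label{UV}
U_k\to\xi_1=q^{k-6},\qquad V_l\to\xi_2+\xi_3=q^{6-l}+q^l.
\end{equation}

Put
\[
\eta_{kl}=-h(k,6,l)-U_k-V_l,\qquad
\delta=\frac{t(1-t)(t-q)}{q},\qquad
\rho(w)=\frac{w}{(1-t^2w)(1-t^2w/q)}.
\]
By \eqref{gamma}, $\gamma(t^2w)=1+\delta\rho(w)$. With $w=q^{k-l}$, equation \eqref{square} becomes
\begin{equation}
\label{lin1}
\eta_{k+1,l+1}-\eta_{kl}=\delta\big[\rho(qw)(U_{k+1}-V_l)+\rho(w)(V_{l+1}-U_k)\big].
\end{equation}

By \eqref{line}, $g-\tau_1h$ is independent of $k$ and $g-\tau_3h$ is independent of $l$. Subtracting, we see that $(U_k-V_l)h$ is a function of $k$ plus a function of $l$. The same is then true of $\Phi_{kl}=(U_k-V_l)\eta_{kl}$, so
\begin{equation}
\label{lin2}
\Phi_{k+1,l+1}+\Phi_{kl}-\Phi_{k+1,l}-\Phi_{k,l+1}=0.
\end{equation}

\subsection{A rank computation}

Consider the $18$ pairs $(k,l)$ with $0\leq l\leq5$ and $6\leq k-l\leq8$. Keep those equations \eqref{lin1} and \eqref{lin2} that involve only these pairs. We regard them as a homogeneous linear system in the $19$ unknowns $\eta_{kl}$ and $\delta$, with coefficients built from $U$, $V$ and $\rho$. The vector $\eta\equiv1$, $\delta=0$ is always a solution. As $t\to0$ the coefficients converge, by \eqref{UV} and because $\rho(w)\to w$.

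\begin{prop}
\label{prop:rank}
The limiting system has rank $18$.
\end{prop}

\begin{proof}
Put $y=q^l$ and $c=q^{-6}$, so that $U_k=cwy$ and $V_l=y+1/(cy)$. The right hand side of \eqref{lin1} is
\[
\delta w\Big[(q^2-1)cwy+\frac{q^{-1}-q}{cy}\Big].
\]
Hence the general solution of \eqref{lin1} is
\[
\eta_{kl}=\theta(w)+\delta(1+q)w\Big(cwy+\frac1{cy}\Big),
\]
where $\theta$ is any function on $\{q^6,q^7,q^8\}$. Then $\Phi_{kl}=\sum_{r=-2}^2\Phi_r(w)y^r$, with
\[
\Phi_{-2}=-\frac{\delta(1+q)w}{c^2},\qquad \Phi_{-1}=-\frac{\theta(w)}{c},\qquad \Phi_1=(cw-1)\theta(w).
\]

Equation \eqref{lin2} holds at $w=q^7$ for five values of $y$, so it holds for each power of $y$ separately:
\[
(1+q^r)\Phi_r(q^7)-\Phi_r(q^8)-q^r\Phi_r(q^6)=0.
\]
For $r\neq0$ this says that $\Phi_r$ lies in the span of $1$ and $w^r$, as a function on our three points. Note that any three distinct powers of $w$ are independent on these points, by the Vandermonde determinant.

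The case $r=-2$ now gives $\delta=0$. The case $r=-1$ gives $\theta=c_1+c_2/w$, and the case $r=1$ gives $c_2=0$. So the solution space is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Rank is lower semicontinuous. By Proposition \ref{prop:rank}, far enough along the sequence the only solutions of the system are the multiples of $\eta\equiv1$, $\delta=0$. But $M_1$ and $M_2$ supply a solution with $\delta=t(1-t)(t-q)/q$, which is non-zero for $0<t<q$. This is a contradiction.
\end{proof}

\subsection{Consequence for bases}

\begin{cor}
Consider a sequence of bases $K_\lambda=\wt SP_\lambda(q,t)$, with $\wt S\in\mathcal G$ and $0<q,t<1$. Suppose that one of $q,t$ is fixed and the other tends to $0$. Suppose also that $K_\lambda$ converges coefficientwise, up to normalization, to the corresponding spin family of Corollary \ref{cor:one}. Then each of the following rules fails for all but finitely many members of the sequence:
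\begin{enumerate}
\item $e_rK_\mu$ lies in the span of $\{K_\lambda:\lambda\supset\mu\}$ for all $r$ and $\mu$;
\item $\Gamma_+([x])K_\lambda$ lies in the span of $\{K_\mu:\mu\subset\lambda\}$ for all $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Rule (2) for a basis is equivalent to rule (1) for the dual basis. The limiting bases are orthogonal, so the dual bases have the same limit up to normalization. It is therefore enough to treat rule (1).

If it holds along a subsequence, let $T=\wt T$ be the matrix of $\Gamma_-([x])$ in the basis $K_\lambda$. This is a pair as in Theorem \ref{thm:local}. Its diagonal converges to that of $\Gamma_-([x])$ in the spin basis. By orthogonality, this equals the diagonal of $\Gamma_+([x])$ in that basis.

By the branching rules of \cite{BW}, $\wt{\mathsf F}_{\lambda/\mu}(x)$ is the matrix of $\Gamma_+([x])$ at $q=0$. Likewise, $\mathbb F_{\lambda/\mu}(x)$ is the matrix of $\Gamma_+([x]-[-s])$ at $t=0$. The limiting diagonal is thus one of the two excluded by Theorem \ref{thm:local}.
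\end{proof}

The proof used the two rules only modulo $s^3$. By Proposition \ref{prop:first}, the spin Macdonald functions satisfy both of them modulo $s^2$.

\begin{thebibliography}{GdGW17}

\bibitem[BK21]{BK}
A.~Borodin and S.~Korotkikh. Inhomogeneous spin $q$-Whittaker polynomials. arXiv:2104.01415.

\bibitem[BMP19]{BMP}
A.~Bufetov, M.~Mucciconi, and L.~Petrov. Yang--Baxter random fields and stochastic vertex models. arXiv:1905.06815.

\bibitem[Bor16]{Bor2}
A.~Borodin. Stochastic higher spin six vertex model and Macdonald measures. arXiv:1608.01553.

\bibitem[Bor17]{Bor}
A.~Borodin. On a family of symmetric rational functions. \emph{Adv. Math.}, 306:973--1018, 2017.

\bibitem[BP18]{BP}
A.~Borodin and L.~Petrov. Higher spin six vertex model and symmetric rational functions. \emph{Selecta Math.}, 24:751--874, 2018.

\bibitem[BW17]{BW}
A.~Borodin and M.~Wheeler. Spin $q$--Whittaker polynomials. arXiv:1701.06292.

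\bibitem[GdGW17]{GGW}
A.~Garbali, J.~de~Gier, and M.~Wheeler. A new generalisation of Macdonald polynomials. \emph{Comm. Math. Phys.}, doi:10.1007/s00220-016-2818-1, 2017.

\bibitem[GK26]{GK}
S.~Gavrilova and S.~Korotkikh. Reflection equations and Littlewood identities for spin Hall--Littlewood and $q$-Whittaker functions. arXiv:2610.36644.

\bibitem[GWZ25]{GWZ}
A.~Gunna, M.~Wheeler, and P.~Zinn-Justin. Inhomogeneous $q$-Whittaker polynomials I: duality and expansions. arXiv:2512.04468.

\bibitem[GY26]{GY}
A.~Gunna and D.~Yeliussizov. Inhomogeneous $q$-Whittaker polynomials II: ring theorem and positive specializations. arXiv:2605.13432.

\bibitem[Kor22]{Kor}
S.~Korotkikh. Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials. arXiv:2204.06166.

\bibitem[Mac95]{Mac}
I.~G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

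\bibitem[MP20]{MP}
M.~Mucciconi and L.~Petrov. Spin $q$-Whittaker polynomials and deformed quantum Toda. arXiv:2003.14260.

\bibitem[Muc25]{Muc}
M.~Mucciconi. Orthogonality of spin $q$-Whittaker polynomials. arXiv:2502.00478.

\bibitem[Oko98]{Oko}
A.~Okounkov. On Newton interpolation of symmetric functions: a characterization of interpolation Macdonald polynomials. \emph{Adv. in Appl. Math.}, 20:395--428, 1998.

\bibitem[OP16]{OP}
D.~Orr and L.~Petrov. Stochastic higher spin six vertex model and $q$-TASEPs. arXiv:1610.10080.

\bibitem[SV07]{SV}
A.~N. Sergeev and A.~P. Veselov. Deformed Macdonald--Ruijsenaars operators and super Macdonald polynomials. arXiv:0707.3129.

\end{thebibliography}

\end{document}
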